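\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[nohead,margin=1.0in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\def\A{\mathcal{A}}
\def\R{\mathbb{R}}

\title{Optimal Convergence Rates for the Decoupled Recovery of Diffusion and Potential Coefficients from Two Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the diffusion and potential coefficients of an elliptic equation on a convex polyhedron from two interior observations with $L^2$ noise of size $\delta$. For $H^2$ coefficients and a positive reduced source, Cen and Zhou proved the rate $\delta^{1/12}$ for the diffusion coefficient and the interior rate $\delta^{1/24}$ for the potential. Under the same hypotheses, we construct a decoupled piecewise linear finite element scheme with the rates $\delta^{1/2}$ and $\delta^{1/3}$, both on the whole domain. No method can improve the first exponent in dimensions one to three, or the second in dimensions two and three. The upper bounds rest on an unweighted energy estimate that holds on every bounded Lipschitz domain. The lower bound for the potential uses a gradient flow that converts high frequencies into lower ones with almost no damping.
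\vskip5pt
\noindent\textbf{Key words}: parameter identification, decoupled algorithm, conditional stability, finite element approximation, optimal convergence rate.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d=1,2,3$, be a convex polyhedral domain. For $i=1,2$, let $u_i=u_i(D,\sigma)$ solve
\begin{equation}\label{pde}
-\nabla\cdot(D\nabla u_i)+\sigma u_i=f_i\ \text{ in }\Omega,\qquad u_i=g\ \text{ on }\partial\Omega .
\end{equation}
We wish to recover the exact coefficients $D^\dag$ and $\sigma^\dag$ from observations $z_1^\delta,z_2^\delta$ with
\begin{equation}\label{noise}
\|u_i(D^\dag,\sigma^\dag)-z_i^\delta\|_{L^2(\Omega)}\le\delta\le1 .
\end{equation}
The admissible sets are
\[
\A_D=\{D\in H^1(\Omega):0<\underline c_D\le D\le\bar c_D\},\qquad
\A_\sigma=\{\sigma\in L^\infty(\Omega):0\le\sigma\le\bar c_\sigma\}.
\]
Following Bal and Ren \cite{BR}, Cen and Zhou \cite{CZ} eliminate the potential. The functions $w=u_2/u_1-1$, $q=Du_1^2$ and $F=f_2u_1-f_1u_2$ satisfy
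\begin{equation}\label{red}
-\nabla\cdot(q\nabla w)=F\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\end{equation}
They recover first $q$ and then $\sigma$ by output least squares with $H^1$ penalties. Their error bounds \cite[Theorems 3.1 and 3.2]{CZ} use the positivity condition
\begin{equation}\label{pc}
q|\nabla w|^2+Fw\ge c\,\mathrm{dist}(x,\partial\Omega)^\beta
\end{equation}
of Bonito et al.\ \cite{BCDPW}. If $F\ge c_F>0$, it holds with $\beta=2$. The value $\beta=0$ is not available on a convex polygon, because $\nabla w$ vanishes at the vertices. The computations in \cite{CZ} show a rate near $\delta^{1/2}$ for $D^\dag$, and the gap to the theory is left open there.

The single coefficient problem \eqref{red} goes back to Richter \cite{Ri} and Falk \cite{Fa}; see \cite{CJQZ} for a survey. For a Neumann problem with a smooth state and a nonvanishing gradient, Falk's estimate gives $\delta^{1/3}$ for $H^2$ coefficients. On smooth domains, the stability estimate of Nickl, van de Geer and Wang \cite{NGW} gives the exponent $(s-1)/(s+1)$ for sufficiently smooth $H^s$ coefficients with known boundary values. The finite element analyses based on \eqref{pc}, from Jin and Zhou \cite{JZ} to the recent work \cite{HJZ} on subdiffusion, give at best $\delta^{1/4}$. In the white noise model, Rei\ss\ and Wang have found the minimax $L^2$ rate, up to logarithms, near the constant conductivity on a ball (we rely on the account in \cite[Section 1]{LCH}). Liu, Chang and Hu \cite{LCH} determine minimax rates for linear functionals when the domain is smooth and the state has a single nondegenerate critical point. These statistical results concern one coefficient, and we claim no priority in their settings.

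In this paper we determine the optimal exponents for \eqref{pde}--\eqref{noise} when $F\ge c_F>0$. We allow corners, bounded measurable sources, arbitrary critical points and unknown boundary values of the coefficients. The table lists the exponents of $\delta$ in the $L^2$ error for $H^2$ coefficients.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{$F\ge c_F>0$}&\multicolumn{2}{c}{condition \eqref{pc}}\\
&$D$&$\sigma$&$D$&$\sigma$\\
\midrule
\cite{CZ} ($\sigma$ on compact subsets only)&$1/12$&$1/24$&$\frac1{4+4\beta}$&$\frac1{8+8\beta}$\\
Section \ref{sec:fem}, first step of \cite{CZ} unchanged&$1/4$&$1/6$&$\frac1{4+2\beta}$&$\frac1{6+3\beta}$\\
Section \ref{sec:fem}, gradient-jump penalty&$\mathbf{1/2}$&$\mathbf{1/3}$&$\frac2{4+\beta}$&$\frac4{12+3\beta}$\\
\bottomrule
\end{tabular}
\end{center}
The exponent $1/2$ is optimal for $d=1,2,3$, and $1/3$ is optimal for $d=2,3$. If the potential is only in $H^1$, we obtain the pair $(1/2,1/4)$, which is optimal for $d=1,2,3$. We start from the energy identity of \cite{BCDPW}. The new ingredient is a cutoff that is almost monotone along $\nabla w$, and which therefore removes the degenerate weight in \eqref{pc}.

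Section \ref{sec:stab} proves the stability estimates, Section \ref{sec:fem} analyzes the scheme, and Section \ref{sec:low} gives the lower bounds. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, and $\|\cdot\|_{-1}$ for the dual norm of $H_0^1(\Omega)$. We set $\rho(x)=\mathrm{dist}(x,\partial\Omega)$ and $\Omega_r=\{x\in\Omega:\rho(x)>r\}$. Generic positive constants $c$ depend only on $\Omega$, the mesh regularity and the bounds in the hypotheses.

\section{Conditional stability}\label{sec:stab}
From now on $u_i,q,w,F$ refer to the exact coefficients. For $n=2$, the following regularity is that used in \cite{CZ}.

\begin{assumption}\label{a1}
$f_1,f_2\in L^\infty(\Omega)$, $D^\dag\in\A_D\cap H^2(\Omega)\cap W^{1,\infty}(\Omega)$, and $\sigma^\dag\in\A_\sigma\cap H^n(\Omega)$ with $n\in\{1,2\}$. Moreover, $u_i\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$ and $0<\underline c_u\le u_i\le\bar c_u$.
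\end{assumption}

Since $d\le3$, multiplication by $u_i$, $q$, $w$, $1/u_i$ or $1/q$ is then bounded on $H^1(\Omega)$ and on $H^2(\Omega)$.

\begin{assumption}\label{a2}
Either {\rm(a)} $F\ge c_F>0$, in which case we set $\beta=0$, or {\rm(b)} condition \eqref{pc} holds for some $\beta\ge0$.
\end{assumption}

Case (a) holds, for instance, if $f_1=0$ and $f_2\ge c>0$.

\subsection{Stability estimate for the diffusion coefficient}
Up to and including Remark \ref{r:single}, $\Omega$ may be any bounded Lipschitz domain. We assume there only that $q\in W^{1,\infty}(\Omega)$ has a positive lower bound, that $F\in L^\infty(\Omega)$ satisfies $F\ge c_F>0$, and that $w\in H_0^1(\Omega)$ solves \eqref{red}. Then $w$ is nonnegative, continuous on $\overline\Omega$, and in $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$. We extend $w$ by zero and put $L=-\nabla\cdot(q\nabla\,\cdot)$ and $M(x,r)=\sup_{B(x,r)}w$.

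We use three classical facts, which are elementary for $d=1$. In each, $r_0>0$ is sufficiently small.
\begin{itemize}
\item[(H1)] \emph{Carleson estimate with Harnack chains} \cite{CFMS}. For each $\Lambda\ge1$ there are $\Lambda'>\Lambda$, $r_0$ and $c$ with the following property. Let $\rho(x)\le r_0$, and let $\omega\ge0$ solve $L\omega=0$ in $\Omega\cap B(x,\Lambda'\rho(x))$ and vanish continuously on the part of $\partial\Omega$ in this ball. Then $\omega\le c\,\omega(x)$ in $\Omega\cap B(x,\Lambda\rho(x))$.
\item[(H2)] \emph{Boundary H\"older estimate} \cite[Theorem 8.27]{GT}. For some $\kappa_0>0$, we have $w(x)\le c(\rho(x)/r)^{\kappa_0}(M(x,2r)+r^2)$ whenever $\rho(x)\le r\le r_0$.
\item[(H3)] \emph{Nondegeneracy of harmonic functions} (\cite{Ca}; see also \cite[Chapter 11]{CS}). There is $\kappa_1\in(0,1)$ with the following property. Let $z\in\partial\Omega$ and $r\le r_0$, and let $\omega\ge0$ be harmonic in $\Omega\cap B(z,r)$ and vanish continuously on $\partial\Omega\cap B(z,r)$. Then $\omega\le c\rho|\nabla\omega|$ in $\Omega\cap B(z,\kappa_1r)$.
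\end{itemize}

\begin{lemma}\label{l:w}
For $x\in\Omega$ and $\Lambda\ge1$, with $\rho=\rho(x)$,
\begin{gather}
w(x)\ge c\rho^2,\qquad M(x,\Lambda\rho)\le c_\Lambda w(x),\qquad |\nabla w(x)|\le c\,w(x)/\rho,\label{w1}\\
w(x)\le c\big(\rho|\nabla w(x)|+\rho^2\big).\label{w2}
\end{gather}
\end{lemma}
\begin{proof}
For small $c$, the function $c(\rho^2-|\cdot-x|^2)$ is a subsolution of \eqref{red} in $B(x,\rho)$. This gives the first inequality. Since $w$ is bounded, the second inequality and \eqref{w2} need only be proved for small $\rho$.

Let $U=\Omega\cap B(x,\Lambda'\rho)$, and let $\varphi\in H_0^1(U)$ solve $L\varphi=F$. The maximum principle gives $0\le\varphi\le c\rho^2$ and $w-\varphi\ge0$. By (H1) applied to $w-\varphi$, we have $M(x,\Lambda\rho)\le c(w(x)+\rho^2)\le cw(x)$. The third inequality now follows from the interior estimate $|\nabla w(x)|\le c(M(x,\rho)/\rho+\rho)$.

For \eqref{w2}, let $z$ be a boundary point nearest to $x$, and put $r=2\rho/\kappa_1$ and $U=\Omega\cap B(z,r)$. Write $w=\omega+\varphi$, with $\omega$ harmonic in $U$ and $\varphi\in H_0^1(U)$. Caccioppoli's inequality and \eqref{w1} give $\|\nabla w\|_{L^2(U)}\le cr^{d/2-1}w(x)$. Testing \eqref{red} with $\varphi$ yields
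\[
q(x)\|\nabla\varphi\|_{L^2(U)}^2=(F,\varphi)+\big((q(x)-q)\nabla w,\nabla\varphi\big).
\]
As $|q(x)-q|\le cr$ in $U$, Poincar\'e's inequality gives $\|\varphi\|_{L^2(U)}\le cr^{d/2}(r^2+rw(x))$. In $B(x,\rho/2)$ we have $|\Delta\varphi|=|\Delta w|\le c(1+w(x)/\rho)$, by \eqref{w1}. Interior estimates therefore imply
\[
|\varphi(x)|+\rho|\nabla\varphi(x)|\le c(\rho^2+\rho w(x)).
\]
Applying (H3) to $\omega\ge0$, we find $w(x)\le c(\rho|\nabla w(x)|+\rho^2+\rho w(x))$. The last term is absorbed for small $\rho$.
\end{proof}

Next we construct the cutoff. The point is that the lower bound for $\nabla w\cdot\nabla\phi$ is small independently of $r$, although $\nabla\phi$ has size $1/r$.

\begin{lemma}\label{l:cut}
For all sufficiently small $\theta>0$ and all $0<r\le r_0$, there is a compactly supported $\phi\in C^1(\Omega)\cap H^2(\Omega)$ with $0\le\phi\le1$, $\phi=1$ on $\Omega_{\theta r}$, and
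\[
\nabla w\cdot\nabla\phi\ge-c\theta^2,\qquad r|\nabla\phi|+r^2|\Delta\phi|\le c_\theta .
\]
Here $c$ is independent of $\theta$ and $r$, and $c_\theta$ is independent of $r$.
\end{lemma}
\begin{proof}
Fix $0\le\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$, and set $\bar w=r^{-d}\eta(\cdot/r)*w$. For $x\in\Omega$, the set $\Omega\cap B(x,r)$ contains a ball of radius $cr$ on which $\rho\ge cr$. At each point $y$ of this ball, \eqref{w1} gives $M(x,2r)+r^2\le cw(y)$. Hence
\begin{equation}\label{wbar}
M(x,2r)+r^2\le c\bar w(x),\qquad |\nabla^j\bar w(x)|\le cr^{-j}M(x,2r)\le cr^{-j}\bar w(x),\quad j=0,1,2 .
\end{equation}
Put $t=w/\bar w$. By \eqref{w1} with $\Lambda=2/\theta$, there is $\tau=\tau(\theta)>0$ such that $t\ge\tau$ wherever $\rho\ge\theta r$. By (H2) and \eqref{wbar}, there is $\theta'=\theta'(\theta)>0$ such that $t\le\tau/2$ wherever $\rho\le\theta'r$. Define $\phi=\Phi(t/\tau)$, where $\Phi$ is a fixed smooth nondecreasing function with $\Phi=0$ on $[0,1/2]$ and $\Phi=1$ on $[1,\infty)$.

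It remains to consider the set where $\tau/2<t<\tau$. There $\theta'r<\rho<\theta r$. By \eqref{w1} and the equation, $r|\nabla w|+r^2|\Delta w|\le c_\theta w$ on this set. Together with \eqref{wbar}, this bounds $\nabla\phi$ and $\Delta\phi$ as claimed. Furthermore, with $c_1$ independent of $\theta$,
\[
\nabla w\cdot\nabla\phi=\frac{\Phi'}{\tau\bar w}\Big(|\nabla w|^2-\frac w{\bar w}\nabla w\cdot\nabla\bar w\Big)
\ge\frac{\Phi'}{\tau\bar w}|\nabla w|\Big(|\nabla w|-\frac{c_1w}r\Big).
\]
Suppose that the right-hand side is negative. Then $\rho|\nabla w|\le c_1\theta w$, so \eqref{w2} gives $w\le c\rho^2\le c\theta^2r^2$ for small $\theta$. Since $w\le\tau\bar w$, the right-hand side is at least $-cw/r^2\ge-c\theta^2$.
\end{proof}

\begin{lemma}\label{l:strip}
For $m\in\{1,2\}$, $\zeta\in H^m(\Omega)$ and $0<r\le r_0$,
\[
\|\zeta\|\le c\big(\|\zeta\|_{L^2(\Omega_r)}+r^m\|\zeta\|_m\big).
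\]
\end{lemma}
\begin{proof}
Extend $\zeta$ boundedly to $H^m(\R^d)$, and take a maximal $r$-separated set $\{z_j\}\subset\partial\Omega$. For a large constant $K$ depending on $\Omega$, the balls $B_j=B(z_j,Kr)$ cover $\Omega\setminus\Omega_r$ with bounded overlap, and each contains a ball $B_j'\subset\Omega_r$ of radius $r$. The Bramble--Hilbert lemma and equivalence of norms on polynomials give
\[
\|\zeta\|_{L^2(B_j)}\le c\big(\|\zeta\|_{L^2(B_j')}+r^m\|\nabla^m\zeta\|_{L^2(B_j)}\big).
\]
Square and sum over $j$.
\end{proof}

\begin{theorem}\label{t:key}
Let $m\in\{1,2\}$. If $m=2$, assume also that $q\in H^2(\Omega)$. For every $\xi\in H^m(\Omega)$ there is a compactly supported $v\in H^m(\Omega)$ such that
\[
\|\xi\|^2\le c\,(\xi\nabla w,\nabla v),\qquad \|v\|_m\le c\|\xi\|_m .
\]
\end{theorem}
\begin{proof}
We may assume $\xi\ne0$. Let $\zeta=\xi/q$ and $v=\zeta\phi$, with $\phi$ from Lemma \ref{l:cut}. We have $2\zeta\nabla(\zeta\phi)=\nabla(\zeta^2\phi)+\zeta^2\nabla\phi$. Testing \eqref{red} with $\zeta^2\phi$ thus gives
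\begin{equation}\label{id}
2(\xi\nabla w,\nabla v)=\int_\Omega\zeta^2\big(F\phi+q\nabla w\cdot\nabla\phi\big)\,\d x .
\end{equation}
By Lemmas \ref{l:cut} and \ref{l:strip}, the right-hand side is at least
\[
c_F\|\zeta\|_{L^2(\Omega_{\theta r})}^2-c\theta^2\|\zeta\|^2\ge(c_2-c\theta^2)\|\zeta\|^2-c_Fr^{2m}\|\zeta\|_m^2 ,
\]
where $c_2>0$ is independent of $\theta$ and $r$. Fix $\theta$ with $c\theta^2\le c_2/2$. Then choose $r^m=\lambda\|\zeta\|/\|\zeta\|_m$, with a constant $\lambda$ so small that $r\le r_0$ and $c_F\lambda^2\le c_2/4$. This proves the first inequality.

For the second, note that $\|v\|_2\le c\|\Delta v\|$ for compactly supported $v$, and that $\|\zeta\|_1^2\le c\|\zeta\|\|\zeta\|_2$. Hence $\|v\|_m\le c\sum_{j=0}^mr^{-j}\|\zeta\|_{m-j}\le c\|\zeta\|_m$.
\end{proof}

\begin{remark}\label{r:single}
Let $\tilde w$ solve \eqref{red} with the same source and a bounded, uniformly positive coefficient $\tilde q\in H^m(\Omega)$. Then $((q-\tilde q)\nabla w,\nabla v)=(\tilde q\nabla(\tilde w-w),\nabla v)$. Integrating by parts if $m=2$, we obtain
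\[
\|q-\tilde q\|^2\le c\,\|w-\tilde w\|_{2-m}\|q-\tilde q\|_m ,
\]
where $c$ also depends on $\|\tilde q\|_{L^\infty}$ and, if $m=2$, on $\|\tilde q\|_2$. For $m=1$ and Lipschitz $q$, this raises the exponent $1/6$ of \cite[Corollary 3.8]{BCDPW} to $1/2$. For coefficients bounded in $H^s(\Omega)$, $s\ge2$, interpolation gives $\|q-\tilde q\|\le c\|w-\tilde w\|^{s/(s+2)}$.
\end{remark}

We return to a convex polyhedron and define
\[
N_m(\xi)=\sup\big\{(\xi\nabla w,\nabla v):v\in H^m(\Omega)\cap H_0^1(\Omega),\ \|v\|_m\le1\big\}.
\]

\begin{corollary}\label{c:N}
Let Assumptions \ref{a1} and \ref{a2} hold, $m\in\{1,2\}$ and $0<\eta\le1$. If $\|\xi\|_m\le c$ and $N_m(\xi)\le c\eta$, then $\|\xi\|\le c\eta^{m/(2m+\beta)}$.
\end{corollary}
\begin{proof}
In case (a) this is Theorem \ref{t:key}. In case (b) we use \eqref{id} with $\phi=w$, as in \cite{BCDPW}, and obtain $\int_\Omega\rho^\beta\xi^2\,\d x\le c\eta$. Lemma \ref{l:strip} then gives $\|\xi\|^2\le c(r^{-\beta}\eta+r^{2m})$. Take $r=r_0\eta^{1/(2m+\beta)}$.
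\end{proof}

\subsection{Stability estimate for the potential coefficient}
The potential will first be controlled in $H^{-1}(\Omega)$. We then use the following interpolation inequality, which needs no boundary condition.

\begin{lemma}\label{l:int}
For $n\in\{1,2\}$ and $\psi\in H^n(\Omega)$, we have $\|\psi\|\le c\|\psi\|_{-1}^{n/(n+1)}\|\psi\|_n^{1/(n+1)}$.
\end{lemma}
\begin{proof}
Let $\psi\neq0$ and $r^n=\lambda\|\psi\|/\|\psi\|_n$, with a small constant $\lambda$. Then $\|\psi\|_1\le cr^{-1}\|\psi\|$, and Lemma \ref{l:strip} gives $\|\psi\|\le c\|\psi\|_{L^2(\Omega_r)}$. Therefore
\[
\|\psi\|^2\le c\big(\psi,\min(\rho/r,1)\psi\big)\le cr^{-1}\|\psi\|_{-1}\|\psi\| .
\]
Substitute the value of $r$.
\end{proof}

\begin{theorem}\label{t:stab}
Let Assumptions \ref{a1} and \ref{a2} hold. Let $(\tilde D,\tilde\sigma)\in\A_D\times\A_\sigma$ satisfy $\|\tilde D\|_2+\|\tilde\sigma\|_n\le c$, and suppose that its states satisfy $\|\tilde u_i-u_i\|\le\delta\le1$ for $i=1,2$. Then, with $\varepsilon=\delta^{2/(4+\beta)}$,
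\[
\|D^\dag-\tilde D\|\le c\varepsilon,\qquad\|\sigma^\dag-\tilde\sigma\|\le c\varepsilon^{n/(n+1)} .
\]
\end{theorem}
\begin{proof}
Put $E=D^\dag-\tilde D$, $S=\sigma^\dag-\tilde\sigma$ and $e_i=\tilde u_i-u_i\in H_0^1(\Omega)$. For $\varphi\in H_0^1(\Omega)$,
\begin{equation}\label{diff}
(E\nabla u_i,\nabla\varphi)+(Su_i,\varphi)=(\tilde D\nabla e_i,\nabla\varphi)+(\tilde\sigma e_i,\varphi).
\end{equation}
If also $\varphi\in H^2(\Omega)$, integration by parts and $H^1\subset L^4$ bound the right-hand side by $c\delta\|\varphi\|_2$. For $v\in H^2(\Omega)\cap H_0^1(\Omega)$, take $\varphi=u_1v$ for $i=2$ and $\varphi=u_2v$ for $i=1$, and subtract. The left-hand side becomes $(Eu_1^2\nabla w,\nabla v)$. Thus $N_2(Eu_1^2)\le c\delta$, and Corollary \ref{c:N} gives $\|E\|\le c\varepsilon$.

Next take $i=1$ and $\varphi=e_1$. We get $\|\nabla e_1\|^2\le c(\varepsilon\|\nabla e_1\|+\delta)$, so $\|\nabla e_1\|\le c\varepsilon$. Now \eqref{diff} gives $\|Su_1\|_{-1}\le c\varepsilon$, and we apply Lemma \ref{l:int} to $Su_1$.
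\end{proof}

\section{Finite element approximation and error analysis}\label{sec:fem}
Let $V_h$ be the space of continuous piecewise linear functions on a shape regular, quasi-uniform simplicial mesh of size $h$. Put $V_h^0=V_h\cap H_0^1(\Omega)$, and let $I_h$ denote Lagrange interpolation. We use the standard interpolation and inverse estimates \cite{BS}. In particular, for $m\in\{1,2\}$, each $v\in H^m(\Omega)\cap H_0^1(\Omega)$ has a Scott--Zhang interpolant $v_h\in V_h^0$ with
\begin{equation}\label{sz}
\|v-v_h\|+h\|\nabla(v-v_h)\|\le ch^m\|v\|_m .
\end{equation}
Our penalties are
\[
|v_h|_{1,h}=\|\nabla v_h\|,\qquad |v_h|_{2,h}^2=h^{-1}\sum_e\|[\nabla v_h]_e\|_{L^2(e)}^2 ,
\]
where $e$ runs over the interior faces and $[\cdot]_e$ is the jump across $e$. Jump penalties are familiar from interior penalty methods \cite{BSu} and from stabilized methods for ill-posed problems \cite{Bu}. The next lemma collects standard properties; part (ii) is a variant of the enriching operator in \cite{BSu}.

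\begin{lemma}\label{l:fe}
Let $m\in\{1,2\}$.
\begin{itemize}
\item[\rm(i)] Each $v\in H^m(\Omega)$ has an approximation $v_h\in V_h$ with the same constant upper and lower bounds, such that $\|v-v_h\|\le ch^m\|v\|_m$ and $|v_h|_{m,h}\le c\|v\|_m$. For $m=2$ one may take $v_h=I_hv$.
\item[\rm(ii)] For each $v_h\in V_h$ there is $\hat v\in H^m(\Omega)$ with $\|v_h-\hat v\|\le ch^m|v_h|_{m,h}$ and $\|\hat v\|_m\le c(\|v_h\|+|v_h|_{m,h})$.
\item[\rm(iii)] $\|\nabla v_h\|_{L^6(\Omega)}\le c(\|v_h\|+|v_h|_{2,h})$ for $v_h\in V_h$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $m=1$, use the Cl\'ement interpolant whose nodal values are patch averages. For $m=2$, use $[\nabla I_hv]_e=[\nabla(I_hv-v)]_e$ and the scaled trace inequality.

(ii) For $m=1$, take $\hat v=v_h$. For $m=2$, cover $\overline\Omega$ with bounded overlap by balls $B_j$ of radius $h$ centered in $\Omega$. Take a subordinate smooth partition of unity with $|\nabla^k\chi_j|\le ch^{-k}$. Let $P_j$ be the affine function that equals $v_h$ on one element meeting $B_j\cap\Omega$, and set $\hat v=\sum_j\chi_jP_j$.

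Since $B_j\cap\Omega$ is convex, any two elements meeting it are joined by a chain of boundedly many such elements with common faces. Across a face $e$, the affine pieces differ by $[\nabla v_h]_e\cdot(x-x_e)$, where $x_e\in e$. Hence, on $B_j\cap\Omega$,
\[
|v_h-P_j|+h|\nabla(v_h-P_j)|\le ch\sum_{e:\ \mathrm{dist}(e,B_j)\le ch}|[\nabla v_h]_e| .
\]
Differentiating $\hat v-v_h=\sum_j\chi_j(P_j-v_h)$ elementwise gives $\|\nabla^k(\hat v-v_h)\|\le ch^{2-k}|v_h|_{2,h}$ for $k=0,1,2$. Since $\nabla^2v_h=0$ on each element, (ii) follows.

(iii) With this $\hat v$, we have $\|\nabla v_h\|_{L^6}\le\|\nabla I_h\hat v\|_{L^6}+ch^{-1}\|\nabla(v_h-I_h\hat v)\|\le c(\|\hat v\|_2+|v_h|_{2,h})$.
\end{proof}

\subsection{Step one: recovery of the diffusion coefficient}
We may assume $\underline c_u\le z_i^\delta\le\bar c_u$, since truncation does not increase the error. Then $w^\delta=z_2^\delta/z_1^\delta-1$ and $F^\delta=f_2z_1^\delta-f_1z_2^\delta$ satisfy $\|w^\delta-w\|+\|F^\delta-F\|\le c\delta$. Let $\A_{q,h}$ consist of the $q_h\in V_h$ with $\underline c_D\underline c_u^2\le q_h\le\bar c_D\bar c_u^2$. For $m\in\{1,2\}$, consider
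\begin{equation}\label{step1}
\min_{q_h\in\A_{q,h}}\ \frac12\|w_h(q_h)-w^\delta\|^2+\frac{\alpha_1}2|q_h|_{m,h}^2 ,
\end{equation}
where $w_h(q_h)\in V_h^0$ solves $(q_h\nabla w_h,\nabla v_h)=(F^\delta,v_h)$ for all $v_h\in V_h^0$. A global minimizer $q_h^*$ exists by compactness, and we set $D_h^*=q_h^*/(z_1^\delta)^2$. For $m=1$ this is the first step of \cite{CZ}. For $m=2$ only the penalty is changed.

\begin{theorem}\label{t:D}
Let Assumptions \ref{a1} and \ref{a2} hold, and choose $h\sim\delta^{1/2}$ and $\alpha_1\sim\delta^2$. Then
\[
\|D_h^*-D^\dag\|\le c\varepsilon,\qquad\text{where }\ \varepsilon=\delta^{m^2/(4m+2\beta)} .
\]
In particular, if $F\ge c_F>0$, the rate is $\delta^{1/4}$ for $m=1$ and $\delta^{1/2}$ for $m=2$.
\end{theorem}
\begin{proof}
Let $\bar w_h$ be the Galerkin solution of \eqref{red} with the exact $q$ and $F$. By convexity, $\|\bar w_h-w\|+h\|\nabla(\bar w_h-w)\|\le ch^2$. The energy estimate gives
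\[
\|\nabla(w_h(I_hq)-\bar w_h)\|\le c\big(\|q-I_hq\|\|\nabla w\|_{L^\infty}+\|q-I_hq\|_{L^\infty}\|\nabla(\bar w_h-w)\|+\delta\big)\le ch^2 .
\]
Compare $q_h^*$ with $I_hq$ in \eqref{step1}, and put $e=w_h(q_h^*)-w$. We obtain
\begin{equation}\label{apriori}
\|e\|\le ch^2,\qquad |q_h^*|_{m,h}\le c,\qquad\|\nabla e\|\le ch ,
\end{equation}
where the last bound follows from the inverse inequality applied to $w_h(q_h^*)-\bar w_h$.

Let $v\in H^m(\Omega)\cap H_0^1(\Omega)$, with $v_h$ as in \eqref{sz}. The continuous and discrete equations give
\[
((q-q_h^*)\nabla w,\nabla v)=\big(F+\nabla\cdot(q_h^*\nabla w),v-v_h\big)+(F-F^\delta,v_h)+(q_h^*\nabla e,\nabla v_h).
\]
We have $\|\nabla q_h^*\|\le c$ by \eqref{apriori} and Lemma \ref{l:fe}(iii), so $\|\nabla\cdot(q_h^*\nabla w)\|\le c$. The first two terms are therefore bounded by $ch^m\|v\|_m$. For $m=1$, so is the third, by \eqref{apriori}. For $m=2$, write it as
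\[
(q_h^*\nabla e,\nabla(v_h-v))-(e,\,q_h^*\Delta v+\nabla q_h^*\cdot\nabla v).
\]
This is at most $ch^2\|v\|_2$, by \eqref{sz}, \eqref{apriori}, Lemma \ref{l:fe}(iii) and $H^1\subset L^3$. Thus $N_m(q-q_h^*)\le ch^m$ in both cases.

Let $\hat q$ be associated with $q_h^*$ by Lemma \ref{l:fe}(ii). Then $\|q-\hat q\|_m\le c$ and $\|q_h^*-\hat q\|\le ch^m$, so $N_m(q-\hat q)\le ch^m$. Corollary \ref{c:N} gives $\|q-\hat q\|\le c\varepsilon$. Finally, $h\le c\varepsilon$ and $\|D_h^*-D^\dag\|\le c(\|q_h^*-q\|+\delta)$.
\end{proof}

\subsection{Step two: recovery of the potential}
The second step of \cite{CZ} uses $u_2-u_1$, which vanishes on the boundary. We use the positive state $u_1$ and minimize an equation error, in the spirit of \cite{Ka}, in a discrete $H^{-1}$ norm. Let $y_h$ be the $L^2$ projection of $z_1^\delta$ onto $V_h$. For $\sigma_h\in V_h$, define $r_h=r_h(\sigma_h)\in V_h^0$ by
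\[
(\nabla r_h,\nabla v_h)=(D_h^*\nabla y_h,\nabla v_h)+(\sigma_hz_1^\delta-f_1,v_h)\qquad\forall v_h\in V_h^0 .
\]
Let $\sigma_h^*$ be a solution of the convex quadratic program
\begin{equation}\label{step2}
\min_{\sigma_h\in\A_\sigma\cap V_h}\ \frac12\|\nabla r_h(\sigma_h)\|^2+\frac{\alpha_2}2|\sigma_h|_{n,h}^2 .
\end{equation}

\begin{theorem}\label{t:S}
In the setting of Theorem \ref{t:D}, choose $\alpha_2\sim\varepsilon^2$. Then
\[
\|\sigma_h^*-\sigma^\dag\|\le c\varepsilon^{n/(n+1)} .
\]
In particular, if $F\ge c_F>0$ and $m=2$, the rate on all of $\Omega$ is $\delta^{1/3}$ for $n=2$ and $\delta^{1/4}$ for $n=1$.
\end{theorem}
\begin{proof}
We have $\|y_h-I_hu_1\|\le\|z_1^\delta-I_hu_1\|\le ch^2$, so the inverse inequality gives $\|\nabla(y_h-u_1)\|\le ch\le c\varepsilon$. By Theorem \ref{t:D} and the boundedness of $D_h^*$ and $\nabla u_1$, it follows that $\|D_h^*\nabla y_h-D^\dag\nabla u_1\|\le c\varepsilon$. Subtracting the equation for $u_1$, we find for all $\sigma_h\in\A_\sigma\cap V_h$ and $v_h\in V_h^0$ that
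\begin{equation}\label{res}
\big|(\nabla r_h(\sigma_h),\nabla v_h)-((\sigma_h-\sigma^\dag)u_1,v_h)\big|\le c\varepsilon\|\nabla v_h\| .
\end{equation}
Hence the approximation of $\sigma^\dag$ in Lemma \ref{l:fe}(i) has objective value at most $c\varepsilon^2$ in \eqref{step2}. Consequently $\|\nabla r_h(\sigma_h^*)\|\le c\varepsilon$ and $|\sigma_h^*|_{n,h}\le c$. Now \eqref{res} and \eqref{sz} imply
\[
\|(\sigma_h^*-\sigma^\dag)u_1\|_{-1}\le c(\varepsilon+h)\le c\varepsilon .
\]
Let $\hat\sigma$ be associated with $\sigma_h^*$ by Lemma \ref{l:fe}(ii), and put $\psi=(\hat\sigma-\sigma^\dag)u_1$. Then $\|\hat\sigma-\sigma_h^*\|\le c\varepsilon$, $\|\psi\|_{-1}\le c\varepsilon$ and $\|\psi\|_n\le c$. Lemma \ref{l:int} completes the proof.
\end{proof}

\begin{remark}
Both proofs remain valid if the sources $f_i$ are known only up to an $L^2$ error $O(\delta)$. They therefore apply to the parabolic problem of \cite[Section 4]{CZ}, provided the snapshots $u_i=u(T_i)$, with sources $f(T_i)-\partial_tu(T_i)$, satisfy Assumptions \ref{a1} and \ref{a2}. With the difference quotient of order $k$ used there, $\delta$ is replaced by $\delta^{k/(k+1)}$.
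\end{remark}

\section{Optimality of the convergence rates}\label{sec:low}
Assume $\underline c_D<\bar c_D$. After dividing the equation by a constant, we may suppose that $\underline c_D<1<\bar c_D$. Given the data $(f_1,f_2,g)$ and an exact pair $(D^\dag,\sigma^\dag)$, call $(\tilde D,\tilde\sigma)$ a \emph{$\delta$-competitor} if it satisfies Assumptions \ref{a1} and \ref{a2}(a) with bounds independent of $\delta$, and $\|\tilde u_i-u_i\|\le\delta$ for $i=1,2$. Both pairs are then consistent with the observations $z_i^\delta=u_i$. Any reconstruction method therefore errs by at least half their distance on one of them.

\begin{theorem}\label{t:low}
Let $\Omega$ be any convex polyhedral domain. In each case below there are fixed data with $f_2\ge f_1+c$, $f_1\ge0$ and $g\ge c$, and a fixed exact pair satisfying Assumptions \ref{a1} and \ref{a2}{\rm(a)}, with the stated property.
\begin{itemize}
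\item[\rm(i)] Let $d\in\{1,2,3\}$ and $n\in\{1,2\}$. For every small $\delta$ there is a $\delta$-competitor with $\|\tilde D-D^\dag\|\ge c\delta^{1/2}$. If $n=1$, it also satisfies $\|\tilde\sigma-\sigma^\dag\|\ge c\delta^{1/4}$.
\item[\rm(ii)] Let $d\in\{2,3\}$, $n=2$ and $\kappa>1/3$. Along a sequence $\delta\to0$ there are $\delta$-competitors with $\|\tilde\sigma-\sigma^\dag\|\ge\delta^\kappa$.
\end{itemize}
\end{theorem}

Perturbations at a critical point, and perturbations transported along the gradient flow, are also used for the single coefficient lower bounds in \cite{LCH}. Part (i) is a version of the first mechanism. Part (ii) requires a new construction, because the perturbation of the potential must stay bounded in $H^2$.

\subsection{Reduction to a transport equation}
Let $T\in H^2(\Omega)\cap W^{1,\infty}(\Omega)\cap H_0^1(\Omega)$ solve $-\Delta T=1$, and place the origin at a maximum point of $T$.

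\begin{lemma}\label{l:glue}
Let $P\in W^{2,\infty}_{\rm loc}(\R^d)$ satisfy $\Delta P\le-c$. There is $w\in H^2(\Omega)\cap W^{1,\infty}(\Omega)\cap H_0^1(\Omega)$ such that $-\Delta w$ lies between two positive constants and $\nabla w=\nabla P$ near the origin.
\end{lemma}
\begin{proof}
Let $t_0=T(0)/2$ and $\Theta(t)=t_0^3-(t_0-t)_+^3$. The function $-\Delta\Theta(T)$ is bounded and is at least $3(t_0-T)_+^2$. Take $\chi_0\in C_c^\infty(\Omega)$ equal to one on $\{T\ge t_0/2\}$. Then $w=\chi_0P+K\Theta(T)$ works for large $K$, and $\nabla w=\nabla P$ on $\{T>t_0\}$.
\end{proof}

Given such a $w$, an index $k$ and a small constant $\lambda\ge0$, set $p=1+\lambda x_k$ and
\[
D^\dag=p^2,\quad\sigma^\dag=\bar c_\sigma/2,\quad g=1/p,\quad f_1=\sigma^\dag/p,\quad f_2=(1+w)f_1-p\Delta w .
\]
Then $u_1=1/p$, $u_2=(1+w)/p$, $q=1$ and $F=-\Delta w$. All the requirements on the data and the exact pair hold. For $\xi\in C_c^\infty(\Omega)$, define
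\begin{equation}\label{pert}
\tilde D=p^2(1+\xi),\qquad\tilde\sigma=\sigma^\dag-\lambda p\,\partial_k\xi .
\end{equation}

\begin{lemma}\label{l:comp}
Suppose that $\|\xi\|_{W^{1,\infty}}$ is sufficiently small and $\|\xi\|_2+\lambda\|\partial_k\xi\|_n\le c$. Then \eqref{pert} is a $\delta$-competitor whenever $\delta\ge cN_2(\xi)$.
\end{lemma}
\begin{proof}
The constraints and norm bounds on the coefficients are immediate. Since $-\nabla\cdot(p^2\xi\nabla u_1)=\lambda\partial_k\xi$, we have $\tilde u_1=u_1$. By \eqref{red}, the function $e=(\tilde u_2-u_2)/u_1\in H_0^1(\Omega)$ solves
\[
-\nabla\cdot((1+\xi)\nabla e)+f_1u_1e=\nabla\cdot(\xi\nabla w).
\]
The adjoint problem is uniformly $H^2$ regular by convexity, so duality gives $\|e\|\le cN_2(\xi)$. The right-hand side is bounded by $c\|\xi\|_{W^{1,\infty}}$ in $L^\infty(\Omega)$. Standard estimates on convex domains then show that $e$ is small in $H^2(\Omega)\cap W^{1,\infty}(\Omega)$. Hence $\tilde u_2$ has the required bounds, and $\tilde F=F-f_1u_1e\ge c_F/2$.
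\end{proof}

\subsection{Proof of Theorem \ref{t:low}}
\begin{proof}[Proof of {\rm(i)}]
Take $P=-x_1^2/2$ and $k=1$. Let $\lambda=0$ if $n=2$, and $\lambda>0$ if $n=1$. Fix a nonzero $\Psi\in C_c^\infty(1,2)$ and a nonzero smooth cutoff $\chi_*$ in the remaining variables with small support near the origin ($\chi_*=1$ if $d=1$). With $\psi(t)=\Psi'(t)/t$, put
\[
\xi=r^{3/2}\psi(x_1/r)\chi_* .
\]
Then $\|\xi\|\sim r^2$, $\|\partial_1\xi\|\sim r$, $\|\xi\|_2\le c$ and $\|\xi\|_{W^{1,\infty}}\le cr^{1/2}$. Moreover,
\[
(\xi\nabla w,\nabla v)=r^{7/2}\big(\Psi(x_1/r)\chi_*,\partial_1^2v\big)\le cr^4\|v\|_2 .
\]
Apply Lemma \ref{l:comp} with $\delta=cr^4$.
\end{proof}

For (ii), we transport $\xi$ along a thin bundle of flow lines parallel to $\nabla u_1$. The bundle widens as the flow slows down and narrows as it speeds up again. We bend it in the slow region, so that the potential is sensitive to its oscillation only where the frequency is lowest.

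\begin{proof}[Proof of {\rm(ii)}]
Fix $\gamma\in(0,1/10)$ with $(4+3\gamma)/(12-3\gamma)<\kappa$; constants may depend on $\gamma$. Take $k=2$ and $\lambda>0$. Let $\chi\in C_c^\infty(-2,2)$ be even, nonincreasing on $[0,\infty)$, and equal to one on $[-1,1]$. We work in the variables $(x_1,x_2)$. If $d=3$, we take $P$ independent of $x_3$ and multiply $\xi$ by a fixed cutoff in $x_3$, which changes none of the estimates.

\emph{Step 1: a model flow.} Choose a smooth $b$ with $b(0)=0$, $b'>0$ and $b'(t)=|t|$ for $|t|\ge1$. Put $a=-b''-\gamma$, and fix a large $K>\sup|a|$. For small $\ell_0>0$, let $Z(t)=\int_0^ts\chi(s/\ell_0)\,\d s$. Then $Z=t^2/2$ for $|t|\le\ell_0$, $Z''\le1$ and $|Z|\le c\ell_0^2$. Take a nonzero $\Gamma\in C_c^\infty(-1,1)$, put $\omega=\Gamma'b'/(1+\Gamma'^2)$, and define
\begin{align*}
W(y)&=-\tfrac K2y_1^2+b(y_2)+W_1(y),\\
W_1(y)&=(K+a)Z(y_1)+\chi(y_1/\ell_0)\Big(\omega\,(y_1-\Gamma)+\tfrac a2\big((y_1-\Gamma)^2-y_1^2\big)\Big),
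\end{align*}
where $a,\omega,\Gamma$ are evaluated at $y_2$. Without the second term of $W_1$, we would have $\Delta W\le b''+a+a''Z\le-\gamma+c\ell_0^2$. That term is $O(\|\Gamma\|_{C^3})$ in $C^2$. Choosing first $\ell_0$ and then $\Gamma$ small, we obtain $\Delta W\le-\gamma/2$ and $|\Gamma|<\ell_0$.

For $|y_1|\le\ell_0$ we have $W=b+\omega(y_1-\Gamma)+\frac a2(y_1-\Gamma)^2$. On the curve $\mathcal C=\{y_1=\Gamma(y_2)\}$, therefore,
\[
\nabla W=\frac{b'}{1+\Gamma'^2}\,(\Gamma',1)\ne0 ,
\]
so $\mathcal C$ is a flow line. Furthermore,
\begin{equation}\label{ends}
\nabla W=\big(-(\gamma\pm1)y_1,\ |y_2|\big)\qquad\text{for }\pm y_2\ge1,\ |y_1|\le\ell_0 .
\end{equation}

\emph{Step 2: one function containing rescaled copies of $W$.} Let $R_j=100^{-j}$ and $\nu_j=R_j^{1/\gamma}$. For a large $j_0$, set
\begin{gather*}
P(x)=-\tfrac K2x_1^2+\sum_{j\ge j_0}Q_j(x_1,x_2-10R_j),\\
Q_j(x)=\nu_j^2\Big(\chi\big(\tfrac{x_2}{2R_j}\big)\,b\big(\tfrac{x_2}{\nu_j}\big)+\chi\big(\tfrac{x_2}{R_j}\big)\,W_1\big(\tfrac x{\nu_j}\big)\Big).
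\end{gather*}
The summands have disjoint supports and uniformly bounded $W^{2,\infty}$ norms. Fix $j$, drop the index, and move the origin to $(0,10R)$. There are three regions to check.
\begin{itemize}
\item For $|x_2|\le R$, we have $P=\nu^2W(x/\nu)$, so $\Delta P\le-\gamma/2$.
\item For $R\le|x_2|\le2R$, the function $W_1=(K+a)Z$ is locally independent of $y_2$. Thus $\Delta P\le b''+a+c\nu^2/R^2\le-\gamma/2$ if $j_0$ is large.
\item For $2R\le|x_2|\le4R$, we have $\Delta P\le-K+c$, with $c$ depending only on $b$ and $\chi$. We choose $K\ge c+1$ in Step 1.
\end{itemize}
Outside all the blocks, $\Delta P=-K$. Hence Lemma \ref{l:glue} applies and gives one fixed $w$, and with it fixed data.

\emph{Step 3: solutions of $\nabla\cdot(\Xi\nabla W)=0$.} Let $I_\pm=y_1|y_2|^{1\pm\gamma}$. In the regions of \eqref{ends}, direct differentiation shows that $|y_2|^{\pm\gamma}G(I_\pm)$ is a solution for every smooth $G$. The field $\nabla W$ is transversal to horizontal lines near $\mathcal C$. Integration along its flow lines therefore gives smooth functions $I$ and $\mu>0$ near $\mathcal C\cap\{|y_2|\le2\}$ with
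\[
\nabla W\cdot\nabla I=0,\qquad\nabla\cdot(\mu\nabla W)=0,\qquad (I,\mu)=(I_+,y_2^\gamma)\ \text{ for }y_2\ge1 .
\]
On $\mathcal C$ we have $I=0$ and $\nabla I\ne0$. For $\psi\in C_c^\infty(-1,1)$ and small $\nu$, the solution $\Xi=\mu\,\psi(I/\nu)$ extends to a smooth solution on $\R^2$ by
\[
\Xi=|y_2|^{\pm\gamma}G_\pm(I_\pm)\quad\text{for }\pm y_2\ge1,\qquad G_\pm(t)=\Xi(t,\pm1).
\]
Choose $\psi$, depending on $\nu$, in the unit sphere of a fixed five-dimensional subspace of $C_c^\infty(-1,1)$, so that the four linear conditions $\int G_\pm\,\d t=\int tG_\pm\,\d t=0$ hold. Then $G_\pm=H_\pm''$, where $H_\pm$ is supported in $\{|t|\le c\nu\}$ and $|H_\pm^{(i)}|\le c_i\nu^{2-i}$ for all $i\ge0$.

\emph{Step 4: the perturbation.} In the coordinates of a block with large $j$, set
\[
\xi(x)=A\,\chi(2x_2/R)\,\Xi(x/\nu),\qquad A=\nu^{9/2+3\gamma}.
\]
For $|x_2|\le\nu$, the support of $\xi$ has area at most $c\nu^3$, and $|\nabla^i\xi|\le cA\nu^{-2i}$. For $s=\pm x_2\in[\nu,R]$, the support lies in $|x_1|\le c\ell(s)$, where $\ell(s)=\nu^2(s/\nu)^{-1\mp\gamma}$. There
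\[
\frac{\nu^{3+\gamma}}s\le\ell\le\frac{\nu^{3-\gamma}}s,\qquad\ell\le\nu^2\le s,\qquad
|\partial_1^i\partial_2^{i'}\xi|\le cA\nu^{-\gamma}\ell^{-i}s^{-i'} .
\]
It follows that $\|\xi\|_{W^{1,\infty}}\le cA\nu^{-3-2\gamma}\to0$, and that
\[
\|\xi\|_2^2+\|\partial_2\xi\|_2^2\le cA^2\Big(\nu^{-9}+\nu^{-2\gamma}\sum_\pm\int_\nu^R\ell^{-3}s^{-2}\,\d s\Big)\le cA^2\nu^{-9-5\gamma}=c\nu^\gamma .
\]

Near an arc of $\mathcal C$ on which $\Gamma'\ne0$, we have $|\partial_2I|\ge c$, because $\nabla I$ is normal to $\mathcal C$. There $\partial_2\Xi=\nu^{-1}\mu\,\psi'(I/\nu)\partial_2I+O(1)$, supported in a strip of width $O(\nu)$. The $L^2$ norm of $\partial_2\Xi$ on this strip is at least $c\nu^{-1/2}$. After rescaling,
\begin{equation}\label{big}
\|\tilde\sigma-\sigma^\dag\|\ge c\|\partial_2\xi\|\ge cA\nu^{-1/2}=c\nu^{4+3\gamma}.
\end{equation}

Finally, only the cutoff contributes to the residual:
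\[
\nabla\cdot(\xi\nabla w)=2AR^{-1}\chi'(2x_2/R)\,|x_2|\,\Xi(x/\nu).
\]
This is supported where $R/2\le|x_2|\le R$. There $\ell\le c\nu^{3-2\gamma}$, since $R=\nu^\gamma$. Because $G_\pm=H_\pm''$, the residual equals $\partial_1^2Y$ for a function $Y$ with $|Y|\le cA\nu^{-\gamma}\ell^2$, supported in $|x_1|\le c\ell$. Hence
\[
N_2(\xi)\le\|Y\|\le cA\nu^{-\gamma}\nu^{5(3-2\gamma)/2}=c\nu^{12-3\gamma}.
\]
By Lemma \ref{l:comp}, \eqref{pert} is a $\delta$-competitor with $\delta=c\nu_j^{12-3\gamma}$. By \eqref{big} and the choice of $\gamma$, we have $\|\tilde\sigma-\sigma^\dag\|\ge\delta^\kappa$ for large $j$.
\end{proof}

\section{Conclusion}
For a positive reduced source and $H^2$ coefficients, the decoupled scheme \eqref{step1}, \eqref{step2} with gradient-jump penalties converges on the whole domain at the rates $\delta^{1/2}$ and $\delta^{1/3}$. In two and three dimensions both exponents are the best possible for any method, so decoupling costs nothing in the worst-case exponent.

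Three questions are not settled here. We have not shown that $1/3$ is optimal for $H^2$ potentials in one dimension. We make no optimality claim under \eqref{pc} alone when $\beta>0$. For the original $H^1$ penalty we prove the rate $\delta^{1/4}$, and it remains open whether that scheme also attains the rate $\delta^{1/2}$ observed in \cite{CZ}.

\begin{thebibliography}{99}
\small
\bibitem{BR} G. Bal and K. Ren. Multi-source quantitative photoacoustic tomography in a diffusive regime. \emph{Inverse Problems}, 27:075003, 2011.
\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova, and G. Welper. Diffusion coefficients estimation for elliptic partial differential equations. \emph{SIAM J. Math. Anal.}, 49:1570--1592, 2017.
\bibitem{BS} S. C. Brenner and L. R. Scott. \emph{The Mathematical Theory of Finite Element Methods}. Springer, third edition, 2008.
\bibitem{BSu} S. C. Brenner and L.-Y. Sung. $C^0$ interior penalty methods for fourth order elliptic boundary value problems on polygonal domains. \emph{J. Sci. Comput.}, 22/23:83--118, 2005.
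\bibitem{Bu} E. Burman. Stabilized finite element methods for nonsymmetric, noncoercive, and ill-posed problems. Part I: Elliptic equations. \emph{SIAM J. Sci. Comput.}, 35:A2752--A2780, 2013.
\bibitem{Ca} L. A. Caffarelli. A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$. \emph{Rev. Mat. Iberoamericana}, 3:139--162, 1987.
\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.}, 30:621--640, 1981.
\bibitem{CS} L. Caffarelli and S. Salsa. \emph{A Geometric Approach to Free Boundary Problems}. American Mathematical Society, 2005.
\bibitem{CJQZ} S. Cen, B. Jin, Q. Quan, and Z. Zhou. Numerical analysis of unsupervised learning approaches for parameter identification in PDEs. arXiv:2508.15381, 2025.
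\bibitem{CZ} S. Cen and Z. Zhou. Numerical reconstruction of diffusion and potential coefficients from two observations: decoupled recovery and error estimates. arXiv:2308.03433, 2023.
\bibitem{Fa} R. S. Falk. Error estimates for the numerical identification of a variable coefficient. \emph{Math. Comp.}, 40:537--546, 1983.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{HJZ} F. Huo, B. Jin, and Z. Zhou. Diffusion coefficient identification in source-free subdiffusion from a single terminal observation. arXiv:2611.40709, 2026.
\bibitem{JZ} B. Jin and Z. Zhou. Error analysis of finite element approximations of diffusion coefficient identification for elliptic and parabolic problems. \emph{SIAM J. Numer. Anal.}, 59:119--142, 2021.
\bibitem{Ka} T. K\"arkk\"ainen. An equation error method to recover diffusion from the distributed observation. \emph{Inverse Problems}, 13:1033--1051, 1997.
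\bibitem{LCH} Y. Liu, X. Chang, and Q. Hu. Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290, 2026.
\bibitem{NGW} R. Nickl, S. van de Geer, and S. Wang. Convergence rates for penalized least squares estimators in PDE constrained regression problems. \emph{SIAM/ASA J. Uncertain. Quantif.}, 8:374--413, 2020.
\bibitem{Ri} G. R. Richter. An inverse problem for the steady state diffusion equation. \emph{SIAM J. Appl. Math.}, 41:210--221, 1981.
\end{thebibliography}
\end{document}
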